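\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\kob}{kob}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SU}{SU}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
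\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hD}{\widehat{D}}

\begin{document}
\title{Classification of homogeneous Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M10, 32M25; Secondary 32Q02, 14M25, 17B66}
\keywords{Reinhardt domain, homogeneous domain, torus action, complete vector field, Demazure root, Lie algebra}

\begin{abstract}
Let $D\subseteq\CC^n$ be a Reinhardt domain, not necessarily bounded or pseudoconvex. We prove that the group of holomorphic automorphisms of $D$ acts transitively if and only if, after a monomial change of coordinates, $D$ is a product of domains from four series. These are balls, cones defined by indefinite Hermitian forms, complements of coordinate subspace arrangements, and complements of certain unions of real subgroups in algebraic tori. In particular, every homogeneous pseudoconvex Reinhardt domain is algebraically equivalent to a product of balls and copies of $\CC$ and $\CC^*$, as conjectured by Shimizu and Kimura.
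\end{abstract}

\maketitle

\section{Introduction}

Let $\TT=(\CC^*)^n$ be the algebraic torus and $\KK=(S^1)^n$ be its maximal compact subgroup. A \emph{Reinhardt domain} is a non-empty connected open set $D\subseteq\CC^n$ invariant under the coordinatewise action of $\KK$. Two Reinhardt domains are \emph{algebraically equivalent} if there is a biholomorphism between them of the form $z\mapsto(\lambda_1z^{a_1},\ldots,\lambda_nz^{a_n})$, where $\lambda_i\in\CC^*$ and $a_1,\ldots,a_n$ is a basis of $\ZZ^n$. A domain $D$ is \emph{homogeneous} if the group $\Aut(D)$ of all its holomorphic automorphisms acts transitively. For unbounded $D$ this group need not be a Lie group.

The study of automorphisms of bounded Reinhardt domains goes back to Thullen \cite{Th}. These groups were determined in all dimensions by Sunada \cite{Su} and Shimizu \cite{Sh}, and by Kruzhilin \cite{Kr} in the wider class of hyperbolic domains. In particular, a bounded homogeneous Reinhardt domain is algebraically equivalent to a product of balls \cite{Sh}. The problem of determining all homogeneous Reinhardt domains is posed by Shimizu and Kimura in \cite{SK}. They conjectured that the pseudoconvex ones are products of balls and copies of $\CC$ and $\CC^*$, and proved this for domains contained in $\TT$. As far as we know, apart from these results and work of Kimura on the three-dimensional pseudoconvex case, the conjecture has remained open, and no answer has been proposed without pseudoconvexity. Some non-pseudoconvex examples are studied in \cite{MN,Na}. For an algebraic counterpart of the problem, see \cite{AG}.

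In this paper we solve the problem in full. Let us introduce four series of Reinhardt domains.
\begin{enumerate}[(A)]
\item The unit balls $\BB^d\subseteq\CC^d$, $d\ge1$.
\item The cones
$$Q_{p,q}=\{z\in\CC^{p+q}\mid |z_1|^2+\ldots+|z_p|^2>|z_{p+1}|^2+\ldots+|z_{p+q}|^2\},\qquad p\ge2,\ q\ge1.$$
\item The domains $\CC^l\setminus Z$, where $Z$ is a possibly empty union of coordinate subspaces of codimension at least two.
\item The domains
$$U(M_1,\ldots,M_t)=(\CC^*)^k\setminus\bigcup_{j=1}^t\{u\mid |u^m|=1\text{ for all }m\in M_j\},\qquad t\ge0,$$
where $M_1,\ldots,M_t\subseteq\ZZ^k$ are sublattices of rank at least two whose sum is direct.
\end{enumerate}
Our main result, proved as Theorem~\ref{main}, reads as follows.

\begin{theorem*}
A Reinhardt domain is homogeneous if and only if it is algebraically equivalent to a product of domains from the series {\rm(A)--(D)}.
\end{theorem*}

The domains (D) with $t\ge1$ seem to be new examples. The smallest one is $(\CC^*)^2\setminus(S^1)^2$. The conjecture of Shimizu and Kimura follows from the theorem in every dimension, see Theorem~\ref{psc}. We also determine the homogeneous Stein manifolds of dimension $n$ with an effective action of $\KK$.

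As in \cite{Su,Sh,Kr}, we decompose vector fields according to the characters of $\KK$. Two new difficulties appear. First, a transitive group that is not a Lie group does not obviously provide enough vector fields. We deal with this by a Newton iteration of the kind used in \cite{Mo}. Second, the resulting Lie algebra may be infinite dimensional. We study it through the algebraic set where it fails to be transitive. Every component of this set is either a coset of a subtorus or gives a finite-dimensional quotient algebra. The latter is identified by means of the calculus of root derivations from \cite{De,ALS}.

\medskip

Section~\ref{s2} collects facts on Reinhardt domains and their local symmetries. In Section~\ref{s3} we prove that complete vector fields generate a transitive Lie algebra on a homogeneous Reinhardt domain. Its degeneracy locus is described in Section~\ref{s4}. The classification is obtained in Section~\ref{s5}, and Section~\ref{s6} contains the applications.

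\section{Reinhardt domains and their local symmetries}\label{s2}

\subsection{Envelopes of holomorphy}

We refer to \cite[Chapter~1]{JP} for the standard facts recalled here. Let $M=\ZZ^n$ be the character lattice of $\TT$ and $e_1,\ldots,e_n$ be the standard basis of $\CC^n$. For $m\in M$ and $v\in\CC^n$ we put
$$m(v)=\sum m_iv_i,\qquad \partial_v=\sum v_iz_i\frac{\partial}{\partial z_i},\qquad \Log z=(\log|z_1|,\ldots,\log|z_n|).$$
Flows of holomorphic vector fields are taken in real time, and a field is \emph{complete} if its flow exists for all real times.

Let $D$ be a Reinhardt domain. We use the notation
$$D^*=D\cap\TT,\qquad \Omega=\Log D^*,\qquad L=\{v\in\RR^n\mid \Omega+\RR v=\Omega\}.$$
The set $\Omega$ is open and connected, and $L$ is a subspace. Let $I$ be the set of indices $i$ such that $z_i$ vanishes somewhere on $D$, let $J$ be its complement, and let $A=\CC^I\times(\CC^*)^J$.

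Every function in $\OO(D)$ is the sum of a Laurent series whose terms are holomorphic on $A$, and the same holds for vector fields. A non-zero field $z^m\partial_v$ is holomorphic on $D$ if and only if
\begin{equation}\label{hol}
\begin{gathered}
\text{either $m_i\ge0$ for all $i\in I$, or there is $i\in I$ such that}\\
\text{$m_i=-1$, $v\in\CC e_i$, and $m_j\ge0$ for all $j\in I\setminus\{i\}$.}
\end{gathered}
\end{equation}

Put $Y=\Log^{-1}(\conv\Omega)$. The envelope of holomorphy $\hD$ of $D$ is the interior of the closure of $Y$ in $A$, and $\hD\cap\TT=Y$. The restriction $\OO(\hD)\to\OO(D)$ is an isomorphism of Fr\'echet spaces, and every automorphism of $D$ extends to an automorphism of $\hD$.

Let $D^+$ be the largest open subset of $A$ with $D^+\cap\TT=D^*$. Then $D\subseteq D^+\subseteq\hD$.

\begin{lemma}\label{thin}
The set $D^+$ is $\Aut(D)$-invariant. If $D$ is homogeneous, then $D=D^+\setminus Z$, where $Z$ is a union of coordinate subspaces of codimension at least two, each of which meets $D^+$. In this case the fields $\partial_v$ with $v\in L+\ii\RR^n$ are complete on $D$.
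\end{lemma}

\begin{proof}
A $\KK$-orbit in $\TT$ is totally real of dimension $n$, so no open piece of it lies in a nowhere dense analytic set. Hence a point of $\hD$ belongs to $D^+$ if and only if it has a neighborhood $W$ such that $W\setminus D$ lies in a nowhere dense analytic subset of $W$. This proves the first assertion.

Thus the set $F=D^+\setminus D$ is invariant. Averaging over $\KK$ shows that a function in $\OO(\hD)$ vanishes on $F$ if and only if all its Laurent terms do. The monomial $z_1\cdots z_n$ is such a function. So the common zeros of these functions form a set $Z\cap\hD$, where $Z$ is a union of proper coordinate subspaces. This set is $\Aut(D)$-invariant and does not meet $D^*$. If $D$ is homogeneous, it does not meet $D$, whence $D=D^+\setminus Z$. We discard the subspaces that do not meet $D^+$. By the definition of $I$, no hyperplane remains. Finally, both $D^+$ and $Z$ are invariant under the subgroup $\exp(L+\ii\RR^n)$ of $\TT$.
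\end{proof}

\subsection{Local symmetries}

Let $\kob$ be the Kobayashi pseudodistance of $\hD$, defined by means of the metric $|d\zeta|/(1-|\zeta|^2)$ on the unit disc $\Delta$. It is continuous and $\Aut(\hD)$-invariant, see \cite{Ko}.

\begin{definition}
A \emph{local symmetry} is a biholomorphism $f\colon W\to W'$ between open subsets of $Y$ such that $f(W\cap D)=W'\cap D$ and $\kob(f(p),f(q))=\kob(p,q)$ for all $p,q\in W$. An \emph{infinitesimal symmetry} on $W$ is a holomorphic vector field on $W$ whose local flow consists of local symmetries.
\end{definition}

In other words, $X$ is an infinitesimal symmetry if its local flow preserves the closed set $W\setminus D$ and the local flow of $(X,X)$ on $W\times W$ preserves the level sets of $\kob$. By the product formulas for the flows of a sum and of a commutator, infinitesimal symmetries on $W$ form a real Lie algebra. It is closed under locally uniform convergence. Every complete holomorphic field on $D$ extends to a complete field on $\hD$, which is an infinitesimal symmetry on $Y$.

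\begin{lemma}\label{escape}
Let $X$ be a holomorphic vector field on $\TT$ that is an infinitesimal symmetry on $Y$. Then every integral curve of $X$ in $\TT$ that meets $D^*$ is contained in $D^*$.
\end{lemma}

\begin{proof}
Otherwise, after replacing $X$ by $-X$ if necessary, there is an integral curve $\gamma\colon[0,\tau]\to\TT$ with $\gamma([0,\tau))\subseteq D^*$ and $q=\gamma(\tau)\notin D^*$. Since $X$ is an infinitesimal symmetry, $q\notin Y$. Choose a linear form $\ell$ such that $\ell<\ell(\Log q)$ on $\conv\Omega$. For $i\in I$ the set $\Omega$ contains a ray with direction $-e_i$, so $\ell_i\ge0$. Therefore
$$u(z)=\sum\ell_i\log|z_i|-\ell(\Log q)$$
is a continuous plurisubharmonic function $\hD\to[-\infty,0]$. It is negative by the maximum principle. Take $a>0$ not exceeding any of the positive $\ell_i$, and put
$$\Phi(t)=\int_{-t}^{\infty}e^{-s/a}\,\frac{ds}{s}\quad\text{for }t<0,\qquad\Phi(-\infty)=0.$$

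Let $\varphi\colon\Delta\to\hD$ be holomorphic with $u(\varphi(0))=-\varepsilon>-\infty$. If $u(\varphi(\zeta_0))=-\infty$, then the function
$$u(\varphi(\zeta))-a\log\left|\frac{\zeta-\zeta_0}{1-\bar\zeta_0\zeta}\right|$$
is subharmonic and non-positive, which gives $|\zeta_0|\ge e^{-\varepsilon/a}$. So $-u\circ\varphi$ is positive and harmonic for $|\zeta|<e^{-\varepsilon/a}$. By Harnack's inequality its gradient at $0$ has length at most $2\varepsilon e^{\varepsilon/a}$. Hence the gradient of $\Phi\circ u\circ\varphi$ at $0$ has length at most $2$. Composing with automorphisms of $\Delta$, we see that $\Phi\circ u\circ\varphi$ is $2$-Lipschitz in the Poincar\'e metric for every holomorphic disc $\varphi$. Here we use that this function is continuous and that the set $\{u\circ\varphi=-\infty\}$ is discrete or equal to $\Delta$. Consequently,
$$|\Phi(u(p))-\Phi(u(p'))|\le2\kob(p,p')\quad\text{for all }p,p'\in\hD.$$

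Since $\Phi(t)\to\infty$ as $t\to0$, the quantity $\kob(\gamma(\tau/2),\gamma(\tau/2+s))$ is unbounded for $0\le s<\tau/2$. But it equals $\kob(\gamma(0),\gamma(s))$, which is bounded. This is a contradiction.
\end{proof}

\section{Complete vector fields on homogeneous domains}\label{s3}

In this section and the next one $D$ is a homogeneous Reinhardt domain. Let $\cf$ be the real Lie algebra generated by the complete holomorphic vector fields on $D$, and let $G\subseteq\Aut(D)$ be the group generated by their flows.

\begin{theorem}\label{trans}
The values of the fields from $\cf$ fill the tangent space at every point of $D$. In particular, $G$ acts on $D$ transitively.
\end{theorem}

The algebra $\cf$ is $\Aut(D)$-invariant, so its values form an involutive distribution of constant rank. Let $\FF$ be the corresponding $\Aut(D)$-invariant real foliation of $D$. We will show that automorphisms close to the identity preserve a given leaf.

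In this section we write $\TT$ additively, as $\CC^n/2\pi\ii\ZZ^n$ with the coordinate $\zeta=\log z$. Vector fields become $\CC^n$-valued functions, and $\partial_v$ becomes the constant $v$.

\begin{lemma}\label{transl}
There are a compact convex set $E\subseteq\conv\Omega$ and $\varepsilon_*>0$ with the following property. If $|b|<\varepsilon_*$ and the translation by $b\in\CC^n$ is a local symmetry on a neighborhood of $\Log^{-1}(E)$, then $\re b\in L$.
\end{lemma}

\begin{proof}
Assume the contrary. We obtain an exhaustion $E_j$ of $\conv\Omega$ by compact convex sets and corresponding vectors $b_j\to0$ with $\re b_j\notin L$. Let $a_j\ne0$ be the component of $\re b_j$ orthogonal to $L$. By Lemma~\ref{thin}, the translation by $a_j$ is also a local symmetry near $\Log^{-1}(E_j)$. We may assume that $a_j/|a_j|$ tends to a unit vector $v\in\RR^n$ orthogonal to $L$.

Suppose that a segment $p+[0,t]v$ lies in $Y$ and $p\notin D$. For large $j$ the points $p+\nu a_j$, where $\nu$ runs over the integers between $0$ and $t/|a_j|$, lie in $\Log^{-1}(E_j)$. Hence they do not lie in $D$, and in the limit $p+tv\notin D$. The same argument applies to $-v$ and to the level sets of $\kob$. So $\partial_v$ is an infinitesimal symmetry on $Y$. Lemma~\ref{escape} gives $v\in L$, a contradiction.
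\end{proof}

Fix $p\in D^*$. Enlarging $E$, we assume that $\Log p\in E$. Put $W_s=\{\zeta\mid\dist(\re\zeta,E)<s\}$ and denote by $\|\cdot\|_s$ the supremum norm on $W_s$. Fix $0<\eta\le1$ such that the closure of $W_{2\eta}$ lies in $Y$.

We call a local symmetry \emph{admissible} if it preserves $\FF$, and an infinitesimal symmetry \emph{admissible} if it is tangent to $\FF$. Both conditions are imposed at the points of $D$ only. Admissible fields on a given open set form a closed real vector space, which contains the constants $\ii\theta$ with $\theta\in\RR^n$. Their flows are admissible, and so are their pull-backs by admissible local symmetries.

\begin{lemma}\label{newton}
There are constants $c,C>0$ depending only on $n$ with the following property. Let $0<\delta\le1$ and $3\delta<s\le2\eta$. Let $f=\id+b+\varphi$ be an admissible local symmetry on $W_s$, where $b\in\CC^n$ and $\varphi\colon W_s\to\CC^n$ is holomorphic with $\|\varphi\|_s\le\varepsilon\le c\delta^2$. Then there is an admissible field $X$ on $W_{s-\delta}$ with $\|X\|_{s-\delta}\le3\varepsilon$ such that the time-one map $g$ of $-X$ is defined on $W_{s-3\delta}$ and
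$$f\circ g=\id+b'+\varphi',\qquad|b'-b|\le\varepsilon,\qquad\|\varphi'\|_{s-3\delta}\le C\varepsilon^2/\delta^2.$$
\end{lemma}

\begin{proof}
All implied constants depend only on $n$. Cauchy's inequality gives $\|d\varphi\|_{s-\delta}\le\varepsilon/\delta$. For $\theta\in[0,2\pi]^n$ the field
$$X_\theta=\ii\theta-f^*(\ii\theta)=\ii\theta-(1+d\varphi)^{-1}(\ii\theta)=d\varphi(\ii\theta)+O(\varepsilon^2/\delta^2)$$
is admissible on $W_{s-\delta}$. So is the field
$$X(\zeta)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\int_0^1X_\theta(\zeta+\ii t\theta)\,dt\,d\theta.$$
The integral over $t$ of the main term is $\varphi(\zeta+\ii\theta)-\varphi(\zeta)$. The mean of $\varphi(\zeta+\ii\theta)$ over $\theta$ is the constant term $\varphi_0$ of the Laurent series of $\varphi$, and $|\varphi_0|\le\varepsilon$. Replacing $X$ by $-X$, we therefore obtain an admissible field with
$$X=\varphi-\varphi_0+O(\varepsilon^2/\delta^2).$$
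If $c$ is small, then $\|X\|_{s-\delta}\le3\varepsilon\le\delta$ and $\|dX\|_{s-2\delta}\le3\varepsilon/\delta$. Hence $g$ maps $W_{s-3\delta}$ to $W_{s-2\delta}$, and
$$g=\id-X+O(\varepsilon^2/\delta),\qquad\varphi\circ g=\varphi+O(\varepsilon^2/\delta).$$
This yields $f\circ g=g+b+\varphi\circ g=\id+b+\varphi_0+O(\varepsilon^2/\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Let $\varepsilon>0$ be small. Since the extension map $\OO(D)\to\OO(\hD)$ is continuous, every $f$ in a suitable neighborhood of the identity in $\Aut(D)$, taken in the compact-open topology, restricts to an admissible local symmetry $\id+\varphi$ on $W_{2\eta}$ with $\|\varphi\|_{2\eta}\le\varepsilon$. Put
$$s_j=\eta(1+2^{-j}),\qquad\delta_j=(s_j-s_{j+1})/3,\qquad\varepsilon_j=8^{-j}\varepsilon.$$
For small $\varepsilon$ we have $\varepsilon_j\le c\delta_j^2$ and $C\varepsilon_j^2/\delta_j^2\le\varepsilon_{j+1}$ for all $j\ge0$. Applying Lemma~\ref{newton} repeatedly, we get admissible local symmetries
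$$f_j=f\circ g_0\circ\ldots\circ g_{j-1}\quad\text{on }W_{s_j}$$
that converge uniformly on $W_\eta$ to the translation by a vector $b$ with $|b|\le2\varepsilon$.

If $2\varepsilon<\eta$, this translation maps $W_\eta$ to $Y$, and it is a local symmetry. Indeed, it preserves $\kob$ and maps $W_\eta\setminus D$ to the closed set $Y\setminus D$. Further, if $q\in W_\eta\cap D$ and $B\subseteq W_\eta\cap D$ is a small ball centered at $q$, then $q+b\in f_j(B)\subseteq D$ for large $j$ by Rouch\'e's theorem. If also $2\varepsilon<\varepsilon_*$, then $\re b\in L$ by Lemma~\ref{transl}. By Lemma~\ref{thin}, the point $p+b$ lies on the leaf $\Lambda$ of $\FF$ through $p$.

The point $p_j=g_0\circ\ldots\circ g_{j-1}(p)$ is joined to $p$ by a path of length at most $6\varepsilon$ tangent to $\FF$. Assume that the closed ball of radius $6\varepsilon$ centered at $p$ lies in a foliated chart. Then all $p_j$ and their limit points lie in the plaque of $p$. Since $f(p_j)\to p+b$, we obtain $f^{-1}(p+b)\in\Lambda$. Hence $f(\Lambda)=\Lambda$.

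Thus the stabilizer of $\Lambda$ is open in the second countable group $\Aut(D)$, and it has countable index. As $\Aut(D)$ is transitive, $\FF$ has at most countably many leaves. A leaf of positive codimension has measure zero, so the leaves are open. This is the first assertion. The second one follows from the Chow--Rashevskii theorem.
\end{proof}

\section{A graded Lie algebra and its degeneracy locus}\label{s4}

\subsection{Homogeneous vector fields}

We return to the multiplicative notation. Let $\overline\cf$ be the closure of $\cf$ in the space of holomorphic vector fields on $\hD$. It consists of infinitesimal symmetries on $Y$. Let $\af_\RR\subseteq\overline\cf$ be the subalgebra of fields with finitely many Laurent terms. If $X=\sum z^m\partial_{v_m}\in\overline\cf$, then averaging over $\KK$ against real trigonometric polynomials shows that
\begin{equation}\label{modes}
\partial_{v_0}\in\af_\RR\quad\text{and}\quad\lambda z^m\partial_{v_m}+\bar\lambda z^{-m}\partial_{v_{-m}}\in\af_\RR\qquad\text{for }m\ne0,\ \lambda\in\CC.
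\end{equation}
In particular, $\af_\RR$ is dense in $\overline\cf$.

We complexify $\af_\RR$ by treating $\bar z$ as an independent variable $\tilde z$. For $m\in M$ and $v,w\in\CC^n$ consider the vector field
$$(m;v,w)=z^m\partial_v+\tilde z^{-m}\tilde\partial_w$$
on $\TT\times\TT$. We call it \emph{homogeneous of degree} $m$. The commutator is given by
\begin{equation}\label{comm}
[(m;v,w),(m';v',w')]=\bigl(m+m';\ m'(v)v'-m(v')v,\ m(w')w-m'(w)w'\bigr).
\end{equation}
We identify a field $\sum z^m\partial_{v_m}\in\af_\RR$ with $\sum(m;v_m,\bar v_{-m})$ and let $\af$ be the complex span of $\af_\RR$. By \eqref{modes}, this is an $M$-graded complex Lie algebra. It has the following properties.
\begin{enumerate}[$(i)$]
\item It contains $(0;v,-v)$ for all $v\in\CC^n$, because $\KK$ acts on $D$.
\item The map $\sigma(m;v,w)=(-m;\bar w,\bar v)$ is an antilinear involutive automorphism of $\af$ whose fixed point set is $\af_\RR$.
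\item If $(m;v,w)\in\af$, then $z^m\partial_v$ and $z^{-m}\partial_w$ are holomorphic on $D$.
\end{enumerate}

The differential of the multiplication map $(z,\tilde z)\mapsto r=z\tilde z$ sends $X=(m;v,w)$ to $\tilde z^{-m}\xi_X$, where
$$\xi_X(r)=r^mv+w.$$
Here and below a $\CC^n$-valued function on $\TT$ is regarded as a vector field by means of the basis $r_i\,\partial/\partial r_i$.

\begin{definition}
The \emph{degeneracy locus} of $\af$ is the Zariski closed set $\Sigma$ of all $r\in\TT$ such that the vectors $\xi_X(r)$, where $X\in\af$ is homogeneous, do not span $\CC^n$.
\end{definition}

\begin{lemma}\label{locus}
The set $\Omega$ is a connected component of $\{x\in\RR^n\mid e^{2x}\notin\Sigma\}$. Every field $\xi_X$ is tangent to every irreducible component of $\Sigma$.
\end{lemma}

\begin{proof}
The values of $\af_\RR$ fill the tangent space at $z\in\TT$ if and only if the values of $\af$ fill the tangent space at $(z,\bar z)$. By $(i)$, this means that $z\bar z\notin\Sigma$. So Theorem~\ref{trans} gives $e^{2x}\notin\Sigma$ for $x\in\Omega$. Let $x$ lie in the closure of $\Omega$ and $e^{2x}\notin\Sigma$. Then compositions of local flows of fields from $\af_\RR$ take $e^x$ to any nearby point, in particular to a point of $D^*$. By Lemma~\ref{escape} we get $x\in\Omega$. This proves the first assertion.

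For $X=(m;v,w)$ and $X'=(m';v',w')$, formula \eqref{comm} gives
$$[\xi_X,\xi_{X'}]=\xi_{[X,X']}+m'(w)\xi_{X'}-m(w')\xi_X.$$
Taking the Lie derivative of $\xi_{X_1}\wedge\ldots\wedge\xi_{X_n}$, we see that $\xi_X$ preserves the ideal generated by the functions $\det(\xi_{X_1},\ldots,\xi_{X_n})$. Hence the local flow of $\xi_X$ preserves $\Sigma$ and each of its irreducible components.
\end{proof}

\subsection{Irreducible components}

Let $S$ be an irreducible component of $\Sigma$. Then $S\ne\TT$. Let $H_S$ be the identity component of the stabilizer of $S$ in $\TT$ and $N_S\subseteq\CC^n$ be its Lie algebra. We put
$$\TT_S=\TT/H_S,\qquad V_S=\CC^n/N_S,\qquad\overline S=S/H_S,$$
and denote by $M_S\subseteq M$ the character lattice of $\TT_S$. The stabilizer of $\overline S$ in $\TT_S$ is finite, so no non-zero constant field is tangent to $\overline S$.

\begin{lemma}\label{descent}
If $(m;v,w)\in\af$ and $m\notin M_S$, then $v,w\in N_S$.
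\end{lemma}

\begin{proof}
Take $h\in H_S$ with $h^m\ne1$. The field $r^mv+w$ and its translate $h^mr^mv+w$ are tangent to $S$. Hence so are the constant fields $v$ and $w$.
\end{proof}

Thus $\af$ projects onto an $M_S$-graded Lie algebra $\af_S$ of vector fields on $\TT_S\times\TT_S$, and $\sigma$ acts on $\af_S$. Let $\Sigma_S\subseteq\TT_S$ be the degeneracy locus of $\af_S$. Its preimage in $\TT$ lies in $\Sigma$. It contains $\overline S$, since all fields $\xi_X$ are tangent to this proper subvariety. Therefore $\overline S$ is an irreducible component of $\Sigma_S$.

\begin{proposition}\label{quadric}
Assume that $S$ is not a coset of a subtorus, and let $d=\dim\TT_S$. Then $d\ge2$, and there are linearly independent $m_1,\ldots,m_d\in M_S$ and non-zero real numbers $c_0,\ldots,c_d$ such that, with $m_0=0$, the following hold.
\begin{enumerate}[(1)]
\item We have $\overline S=\Sigma_S=\{r\mid\sum_{a=0}^dc_ar^{m_a}=0\}$.
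\item The algebra $\af_S$ is spanned by the fields $(0;v,-v)$, $v\in V_S$, and the fields
$$X_{ab}=\bigl(m_a-m_b;\ \rho_b,\ -(c_b/c_a)\rho_a\bigr),\qquad a\ne b,$$
where $\rho_0,\ldots,\rho_d\in V_S$ are defined by $m_a(\rho_b)=\delta_{ab}-\delta_{0b}$.
\item The map $\psi=[z^{m_0}:\ldots:z^{m_d}]\colon\TT\to\PP^d$ projects $\cf$ onto the Lie algebra $\su(h)$ of the Hermitian form $h=\sum c_a|y_a|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $\overline S$ is proper in $\TT_S$ and has positive dimension, so $d\ge2$. We proceed in five steps. Step~4 follows the treatment of root derivations in \cite{De} and \cite[Sections~4 and~5]{ALS}; we include the details since no fan is given in advance.

\smallskip

{\it Step 1. No non-trivial character is constant on $S$.}
The characters constant on $S$ form a saturated sublattice $M'\subseteq M$. Let $S'\supseteq S$ be the coset of a subtorus on which they take the same values. For $\ell\in M'$ and $X=(m;v,w)\in\af$, the function $\ell(\xi_X)=r^m\ell(v)+\ell(w)$ vanishes on $S$. So either $\ell(v)=\ell(w)=0$ or $m\in M'$. In both cases $\ell(\xi_X)$ vanishes on $S'$. If $M'\ne0$, this gives $S'\subseteq\Sigma$ and $S=S'$, contrary to the assumption.

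\smallskip

{\it Step 2. The algebra $\af_S$ is finite dimensional.}
Let $(m;v,w)\in\af_S$ be non-zero. No non-zero constant field is tangent to $\overline S$, so $v\ne0$ and $w\ne0$, and $w=-v$ if $m=0$. Fix generators $F_1,\ldots,F_s$ of the ideal of $\overline S$. Some $\partial_vF_j$ is not identically zero on $\overline S$, and there we have
$$r^m=-\partial_wF_j/\partial_vF_j.$$
Thus $r^m$ is a quotient of two non-zero elements of a fixed finite-dimensional space of rational functions on $\overline S$. A divisorial valuation takes finitely many values on such a space. On a normal projective model of $\overline S$, the divisors of all characters are supported on one finite set of prime divisors. So there are finitely many possibilities for the divisor of $r^m$. By Step~1, this divisor determines $m$. Hence only finitely many degrees occur in $\af_S$.

We have also shown that $(m;v,w)\mapsto z^m\partial_v$ maps $\af_S$ isomorphically onto a graded Lie algebra $\gf$ of vector fields on $\TT_S$, with $\gf_0=\{\partial_v\mid v\in V_S\}$.

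\smallskip

{\it Step 3. The algebra $\gf$ is semisimple.}
Otherwise, the last non-zero term of the derived series of the radical of $\af_S$ is a graded $\sigma$-invariant abelian ideal. Let $X=(m;v,w)$ be a non-zero element of this ideal. The equality $[X,\sigma X]=0$ gives $m(v)\bar w+m(\bar w)v=0$. If $m(v)\ne0$, then applying $m$ we get $m(\bar w)=0$ and then $w=0$, which is false. So $m(v)=0$.

For a non-zero $X'=(m';v',w')\in\af_S$, the equality $[X,[X,X']]=0$ now gives
$$m'(v)\bigl(m'(v)v'-2m(v')v\bigr)=0.$$
If $m'(v)\ne0$, then $v'\in\CC v$, so $m(v')=0$ and $v'=0$, which is false. Hence $v$ is annihilated by all degrees occurring in $\af_S$. Then the connected group $\exp(\CC v)$ preserves all fields $\xi_{X'}$, the locus $\Sigma_S$, and its component $\overline S$. This is a contradiction.

\smallskip

{\it Step 4. The roots of $\gf$.}
The subalgebra $\gf_0$ is a Cartan subalgebra, and the roots are the non-zero degrees. If $z^\alpha\partial_v$ and $z^{-\alpha}\partial_{v'}$ are root vectors, then $\alpha$ takes the value $-2\alpha(v)\alpha(v')$ on their commutator. This value is non-zero in a semisimple Lie algebra. So every root space is spanned by a unique field $X_\alpha=z^\alpha\partial_{\rho_\alpha}$ with $\alpha(\rho_\alpha)=-1$. We have $[X_\alpha,X_{-\alpha}]=\partial_{\rho_{-\alpha}-\rho_\alpha}$, and $\rho_{-\alpha}-\rho_\alpha$ is the coroot of $\alpha$. In particular, the set $P$ of all vectors $\rho_\alpha$ spans $V_S$.

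Let $\alpha,\beta$ be roots and $c=\beta(\rho_\alpha)$. Write $(\operatorname{ad}X_\alpha)^\nu X_\beta=z^{\beta+\nu\alpha}\partial_{v_\nu}$. By \eqref{comm},
\begin{align*}
v_\nu&\equiv c(c-1)\cdots(c-\nu+1)\,\rho_\beta\pmod{\CC\rho_\alpha}&&\text{if }\rho_\beta\notin\CC\rho_\alpha,\\
v_\nu&=(c+1)c\cdots(c-\nu+2)\,\rho_\beta&&\text{if }\rho_\beta\in\CC\rho_\alpha.
\end{align*}
Since $v_\nu=0$ for large $\nu$, the number $c$ is a non-negative integer unless $\rho_\beta=\rho_\alpha$. Applying this to $\beta$ and to $-\beta$, we obtain
$$\beta(\rho_\beta)=-1,\qquad\beta(\rho_{-\beta})=1,\qquad\beta(\rho)=0\quad\text{for all other }\rho\in P.$$
The roots span $V_S^*$, so the vectors in $P$ are rational. Using $\sigma$, we see that the component of degree $\beta$ in $\af_S$ is spanned by a field $(\beta;\rho_\beta,-\kappa\rho_{-\beta})$ with $\kappa\in\CC^*$.

Consider the graph with the vertex set $P$ and the edges $\{\rho_\beta,\rho_{-\beta}\}$. Suppose that $P$ splits into two non-empty parts with no edge between them, and let $V'$ and $V''$ be their spans. Every root vanishes on $V'$ or on $V''$, so $V_S=V'\oplus V''$. Every field $\xi_X$ takes values in one summand and is invariant under the exponential of the other one. Hence $\Sigma_S$ is the union of an algebraic set invariant under $\exp V''$ and an algebraic set invariant under $\exp V'$. Then $\overline S$ has an infinite stabilizer, which is false. Thus the graph is connected.

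Write $P=\{\rho_0,\rho_1,\ldots\}$ and denote by $\alpha_{ab}$ the root, if it exists, that equals $1$ on $\rho_a$ and $-1$ on $\rho_b$. If $\alpha_{ab}$ and $\alpha_{bc}$ exist and $a\ne c$, then $\alpha_{bc}$ equals $-1$ on the coroot $\rho_a-\rho_b$. So $\alpha_{ac}=\alpha_{ab}+\alpha_{bc}$ is a root. Therefore the graph is complete. Put $m_0=0$ and $m_a=\alpha_{a0}$ for $a\ge1$. Then $\alpha_{ab}=m_a-m_b$ and $m_a(\rho_b)=\delta_{ab}-\delta_{0b}$. The vectors $m_a$ with $a\ge1$ form a basis of $V_S^*$. So $P=\{\rho_0,\ldots,\rho_d\}$, and $\rho_0+\ldots+\rho_d=0$ is the only linear relation up to a factor. Evaluating on the functions $z^{m_c}=y_c/y_0$, we see that $\psi$ projects $X_{\alpha_{ab}}$ to the field $y_a\,\partial/\partial y_b$ on $\PP^d$.

\smallskip

{\it Step 5. The Hermitian form.}
Let $X_{ab}=(m_a-m_b;\rho_b,-\kappa_{ab}\rho_a)\in\af_S$. In homogeneous coordinates this is
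$$y_a\frac{\partial}{\partial y_b}-\kappa_{ab}\,\tilde y_b\frac{\partial}{\partial\tilde y_a}.$$
For distinct $a,b,c$ the relation $[X_{ab},X_{bc}]=X_{ac}$ gives $\kappa_{ab}\kappa_{bc}=\kappa_{ac}$. Since $[X_{ab},X_{ba}]$ has the form $(0;v,-v)$, we get $\kappa_{ab}\kappa_{ba}=1$. Since $\sigma X_{ab}$ is proportional to $X_{ba}$, we get $\bar\kappa_{ab}\kappa_{ba}=1$. Hence $\kappa_{ab}=c_b/c_a$ with non-zero real $c_a$. This proves (2).

Put $t_a=c_ar^{m_a}$. Then $\xi_{X_{ab}}(r)$ is a non-zero multiple of $t_a\rho_b-t_b\rho_a$. Identify $V_S$ with $\CC^{d+1}/\CC(1,\ldots,1)$ by means of the $\rho_a$. These vectors span the image of the hyperplane $\sum t_ax_a=0$. The image is proper exactly when $\sum t_a=0$. So $\Sigma_S$ is the hypersurface in (1). It is irreducible, because its preimage under a suitable isogeny $(\CC^*)^d\to\TT_S$ is a Fermat hypersurface $c_0+c_1x_1^\nu+\ldots+c_dx_d^\nu=0$ with $d\ge2$. This proves (1).

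Finally, the $\sigma$-fixed part of $\af_S$ is spanned over $\RR$ by the rotations and by the fields
$$\lambda y_a\frac{\partial}{\partial y_b}-\bar\lambda\,\frac{c_b}{c_a}\,y_b\frac{\partial}{\partial y_a},\qquad\lambda\in\CC.$$
So $\psi$ projects $\af_\RR$ onto $\su(h)$. This space is finite dimensional, and both $\af_\RR$ and $\cf$ are dense in $\overline\cf$. Assertion (3) follows.
\end{proof}

\subsection{Independence of the components}

For every $(m;v,w)\in\af$ consider the operators $x\mapsto m(x)v$ and $x\mapsto m(x)w$ on $\CC^n$. They have rank at most one. Let $\mathcal A$ be the unital associative algebra with these generators. By Lemma~\ref{descent}, each $N_S$ is an $\mathcal A$-submodule of $\CC^n$.

\begin{lemma}\label{simple}
For every irreducible component $S$ of $\Sigma$ the $\mathcal A$-module $V_S$ is simple, some generator acts on it by a non-zero operator, and the degrees occurring in $\af_S$ span $V_S^*$.
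\end{lemma}

\begin{proof}
If $S$ is not a coset, we use Proposition~\ref{quadric}(2). A non-zero submodule is not annihilated by all $m_a-m_b$, so it contains some $\rho_b$. Since $(m_b-m_a)(\rho_b)=1$, it contains every $\rho_a$. The other assertions are clear.

If $S$ is a coset, then $\overline S=\{r_0\}$ is an isolated point of $\Sigma_S$. For $X=(m;v,w)\in\af_S$ we have $\xi_X(r_0)=0$, that is,
\begin{equation}\label{coset}
w=-r_0^mv\quad\text{and}\quad\xi_X(r)=(r^m-r_0^m)v.
\end{equation}
Let $V'$ be a proper submodule of $V_S$. For each such $X$ either $m(V')=0$ or $v\in V'$. In both cases $\xi_X$ takes values in $V'$ on the set $r_0\exp V'$. Hence this set lies in $\Sigma_S$, and $V'=0$. Since $\Sigma_S\ne\TT_S$, there is an $X$ with $m\ne0$ and $v\ne0$. It gives a non-zero operator on $V_S$. The common kernel of the degrees is then a proper submodule, so it is zero.
\end{proof}

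We call a component of $\Sigma$ \emph{positive} if it meets $\RR^n_{>0}$.

\begin{proposition}\label{indep}
The sum of the lattices $M_S$ over all positive components $S$ is direct.
\end{proposition}

\begin{proof}
We have to show that $\CC^n\to\bigoplus V_S$ is surjective. Every simple module $V_S$ is a composition factor of the image, so it suffices to prove that these modules are pairwise non-isomorphic.

Assume that $V_S\cong V_{S'}$. If $N_S\ne N_{S'}$, then $\CC^n\to V_S\oplus V_{S'}$ is surjective. A generator that is non-zero on $V_S$ then has rank at least two, which is impossible. Hence $N_S=N_{S'}$, and $\overline S$ and $\overline{S'}$ are components of the same set $\Sigma_S$. If one of them is not a point, they coincide by Proposition~\ref{quadric}(1). If they are points $r_0$ and $r_1$, then \eqref{coset} gives $r_0^m=r_1^m$ for all degrees $m$ occurring in $\af_S$. These degrees generate a sublattice of finite index in $M_S$, and all characters are positive at $r_0$ and $r_1$. So $r_0=r_1$.
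\end{proof}

\begin{lemma}\label{units}
If a component $S$ is a coset of codimension at least two, then $m_i=0$ for all $m\in M_S$ and $i\in I$.
\end{lemma}

\begin{proof}
Let $\rho$ be the image of $e_i$ in $V_S$, and let $(m;v,w)\in\af_S$ satisfy $m(\rho)=m_i\ne0$. Lift this element to $\af$ and apply $(iii)$ and \eqref{hol}. We get $v\in\CC\rho$ if $m_i<0$, and $w\in\CC\rho$ if $m_i>0$. By \eqref{coset}, both vectors lie in $\CC\rho$. Thus $\CC\rho$ is a submodule of the simple module $V_S$, whose dimension is at least two. Hence $\rho=0$.
\end{proof}

\section{The classification theorem}\label{s5}

\begin{theorem}\label{main}
A Reinhardt domain $D\subseteq\CC^n$ is homogeneous if and only if it is algebraically equivalent to a product
$$\BB^{d_1}\times\ldots\times\BB^{d_\mu}\times Q_{p_1,q_1}\times\ldots\times Q_{p_\nu,q_\nu}\times(\CC^l\setminus Z)\times U(M_1,\ldots,M_t)$$
of domains from the series {\rm(A)--(D)}, where any of the factors may be absent.
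\end{theorem}

We first prove the ``only if'' part. Let $D$ be homogeneous. Denote by $S_1,\ldots,S_s$ the positive components of $\Sigma$ of codimension one. By Proposition~\ref{quadric}, the other positive components are cosets of codimension at least two. Let $M_1,\ldots,M_t$ be their lattices $M_S$. By Lemma~\ref{units} and Proposition~\ref{indep}, these lattices lie in $\ZZ^J$ and their sum is direct. Rescaling the coordinates $z_i$, $i\in J$, we may assume that each of the cosets contains the identity. We put $U=U(M_1,\ldots,M_t)\subseteq(\CC^*)^J$.

Each $S_j$ has an equation
$$\sum_{a=0}^{d}c_ar^{m_a}=0,$$
where $d\ge1$, the vectors $m_a\in M_{S_j}$ are affinely independent, and the $c_a$ are non-zero real numbers, not all of the same sign. If $S_j$ is not a coset, we take the equation from Proposition~\ref{quadric}. If it is a coset, we take $d=1$, $m_0=0$, and a generator $m_1$ of $M_{S_j}$. All these data depend on $j$. We put
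$$h_j=\sum c_a|y_a|^2,\qquad B_j=\{h_j>0\}\subseteq\PP^d,\qquad\psi_j=[z^{m_0}:\ldots:z^{m_d}].$$

By Proposition~\ref{indep}, there is a linear decomposition of $\RR^n$ into a product in which the conditions $e^{2x}\notin S$, for distinct positive components $S$, concern distinct factors. For a coset of codimension at least two, the condition removes a point and the factor stays connected. For $S_j$ it cuts the factor into two sides. Each side is connected, as it is convex in the coordinates $e^{2(m_a-m_0)(x)}$. So Lemma~\ref{locus} shows that, for a suitable choice of the signs of the forms $h_j$,
\begin{equation}\label{star}
D^*=\{z\in\TT\mid\psi_j(z)\in B_j\text{ for }j=1,\ldots,s,\text{ and }(z_i)_{i\in J}\in U\}.
\end{equation}

\begin{lemma}\label{onto}
For every $j$ the map $\psi_j$ projects $\cf$ onto $\su(h_j)$. Every difference $m_a-m_b$ with $a\ne b$ is the degree of a non-zero field $z^m\partial_v$ holomorphic on $D$.
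\end{lemma}

\begin{proof}
For $d\ge2$ this follows from Proposition~\ref{quadric} and property $(iii)$. Let $d=1$. By \eqref{star}, a suitable monomial $\chi=\lambda z^{\pm m_1}$ maps $D^*$ onto $\Delta\setminus\{0\}$. Being bounded, it is holomorphic on $D$, and $\chi(D)$ is $\Delta$ or $\Delta\setminus\{0\}$.

Let $X\in\cf$. By Lemma~\ref{descent}, the Laurent terms of $X$ with degrees outside $\ZZ m_1$ annihilate $\chi$. So $X\chi=g(\chi)$ with $g$ holomorphic on $\Delta\setminus\{0\}$. If $0\in\chi(D)$, then $g$ is bounded near $0$, because $\chi$ is an open map. Thus $X$ projects to a holomorphic field on $\chi(D)$, which is complete if $X$ is complete. Complete holomorphic fields on the disc and on the punctured disc belong to $\su(1,1)$. Hence the image of $\cf$ is a subalgebra of $\su(1,1)$. It contains the rotations, and by Theorem~\ref{trans} it is not one-dimensional. The rotations form a maximal subalgebra, so the image is $\su(1,1)$. In particular, Laurent terms of degrees $\pm m_1$ occur in $\cf$.
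\end{proof}

\begin{lemma}\label{subm}
Each $\psi_j$ is holomorphic on $D$ and is equivariant with respect to a homomorphism of $G$ onto the image of $\SU(h_j)$ in $\Aut(\PP^d)$. We have $\psi_j(D)=B_j$, and $(\psi_1,\ldots,\psi_s)$ is a submersion on $D$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of a complete field on $D$, and let $X'\in\su(h_j)$ be the projection of this field. The identity $\psi_j\circ\varphi_t=\exp(tX')\circ\psi_j$ holds near a point of $D^*$ for small $t$. By the identity principle and the group law, it holds for all $t$ as an identity of meromorphic maps on $D$. This defines the homomorphism. It is surjective by Lemma~\ref{onto}, since $\SU(h_j)$ is connected.

The set of points where $\psi_j$ is holomorphic is non-empty and $G$-invariant, so it equals $D$ by Theorem~\ref{trans}. The image $\psi_j(D)$ is an $\SU(h_j)$-orbit meeting $B_j$, so it equals $B_j$. Finally, $(\psi_1,\ldots,\psi_s)$ has constant rank by equivariance, and it is a submersion on $D^*$ by Proposition~\ref{indep}.
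\end{proof}

\begin{lemma}\label{normal}
After a monomial automorphism of $A$ we have
$$D^+=\Pi_1\times\ldots\times\Pi_s\times\CC^l\times U,$$
where each $\Pi_j$ is a ball or a cone $Q_{p,q}$. Up to permuting and rescaling the coordinates $y_a$, the map $\psi_j$ is the projection to $\Pi_j$ followed by $x\mapsto[1:x]$ for a ball and by $x\mapsto[x]$ for a cone.
\end{lemma}

\begin{proof}
For each $j$ we add a common vector to $m_0,\ldots,m_d$ so that $\min_a(m_a)_i=0$ for all $i\in I$. The monomials $z^{m_a}$ become holomorphic on $D$, and their common zeros contain no hypersurface. Since $\psi_j$ is holomorphic, the vector $(z^{m_a})$ is locally the product of a holomorphic function and a nowhere zero holomorphic vector. So there are no common zeros in $D$, and
$$\psi_j^{-1}\{y_a=0\}=D\cap\{z^{m_a}=0\}.$$

Consider all these monomials, for all $j$ and $a$. No variable $z_i$ with $i\in I$ occurs in two of them. Otherwise the submersion of Lemma~\ref{subm} would map the non-empty hypersurface $D\cap\{z_i=0\}$ into a submanifold that is empty or has codimension two. In particular, for $a\ne b$ the negative coordinates of $m_b-m_a$ with indices in $I$ are exactly the non-zero coordinates of $-m_a$ with indices in $I$. By Lemma~\ref{onto} and \eqref{hol}, we obtain $\sum_{i\in I}(m_a)_i\le1$.

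Call a Laurent monomial in the variables $z_i$, $i\in J$, a \emph{unit}. We have shown that each $z^{m_a}$ is either a unit or the product of a unit and one variable $z_{i(j,a)}$ with $i(j,a)\in I$, and that the indices $i(j,a)$ are pairwise distinct. Since $\psi_j(D)=B_j$, the monomial $z^{m_a}$ is a unit if and only if $B_j$ does not meet $\{y_a=0\}$. This happens if and only if $c_a$ is the only positive coefficient of $h_j$. In that case we divide all the monomials of $\psi_j$ by this unit and normalize $c_a=1$.

Now we take $|c_a|^{1/2}z^{m_a}$ as the new coordinate $z_{i(j,a)}$ whenever $i(j,a)$ is defined, and keep the other coordinates. This is a monomial automorphism of $A$. The condition $\psi_j(z)\in B_j$ defines a ball if $h_j$ has one positive coefficient, and a cone $Q_{p,q}$ if it has $p\ge2$ positive coefficients. By \eqref{star}, the product $\Pi$ in the statement satisfies $\Pi\cap\TT=D^*$. The defining inequalities show that $A\setminus\Pi$ is the closure of $\TT\setminus\Pi$ in $A$. Hence $\Pi=D^+$.
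\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We complete the ``only if'' part. By Lemma~\ref{thin}, we have $D=D^+\setminus Z$. It remains to show that the equations of a maximal coordinate subspace of $Z$ involve only the variables of the factor $\CC^l$ in Lemma~\ref{normal}. Let $Z'$ be a connected component of the intersection of such a subspace with $D^+$. It is an irreducible component of the invariant analytic set $D^+\setminus D$. As $G$ is generated by flows, it preserves $Z'$. By Lemma~\ref{normal}, each $\psi_j$ extends to a holomorphic map $D^+\to B_j$, which is equivariant by continuity. So $\psi_j(Z')=B_j$ by Lemma~\ref{subm}, and no variable of $\Pi_j$ vanishes identically on $Z'$. The variables of $U$ vanish nowhere. This gives the required form of $D$.

\smallskip

For the ``if'' part it suffices to treat each series separately.

\smallskip

{\it Cases {\rm(A)} and {\rm(B)}.} Balls are homogeneous. By Witt's theorem, the group generated by $\mathrm U(p,q)$ and the positive dilations acts on $Q_{p,q}$ transitively.

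\smallskip

{\it Case {\rm(C)}.} This case is known, see \cite{Wi}; here is a direct argument. Let $x\in\CC^l\setminus Z$, and let $F$ be the product of all coordinates that do not vanish at $x$. Every subspace of $Z$ misses $x$, so $F$ vanishes on $Z$. Consider the automorphism of $\CC^l$ that adds $F$ to every coordinate vanishing at $x$ and keeps the other coordinates. It fixes $Z$ pointwise and sends $x$ to $(\CC^*)^l$. The latter set is an orbit of the torus, which preserves $Z$.

\smallskip

{\it Case {\rm(D)}.} Let $U=U(M_1,\ldots,M_t)\subseteq(\CC^*)^k$. We may assume that $t\ge1$. The removed subgroups are closed and have real codimension at least two, so $U$ is a domain. Let $E_j\subseteq\RR^k$ be the annihilator of $\sum_{i\ne j}M_i$. Since the sum of the $M_j$ is direct, the $E_j$ span $\RR^k$, and the restriction $M_j\to E_j^*$ preserves linear independence. For $m\in M_j$ and $v\in E_j$ with $m(v)=0$, consider the shears
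$$u\mapsto u\cdot\exp\bigl(\tau(u^m-u^{-m})v\bigr),\qquad\tau\in\RR.$$
They preserve $u^m$ and form a one-parameter group of automorphisms of $(\CC^*)^k$. They preserve all characters from $M_i$ with $i\ne j$. If $|u^m|=1$, then $u^m-u^{-m}$ is purely imaginary and the absolute values of the coordinates do not change. So the shears preserve each of the removed subgroups, and they act on $U$.

Let $u=e^x\in U$ with $x\in\RR^k$. In logarithmic coordinates the velocity of the shear at $u$ is $2\sinh(m(x))\,v$. The lattice $M_j$ has rank at least two and does not annihilate $x$. So it contains linearly independent vectors $m,m'$ that do not vanish at $x$. Their kernels in $E_j$ span $E_j$. Hence the velocities of all the shears span $\RR^k$, while the rotations provide $\ii\RR^k$. Every point of $U$ is obtained from such a point $u$ by a rotation. Therefore all $\Aut(U)$-orbits are open, and there is only one of them.
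\end{proof}

\begin{example}
Every homogeneous Reinhardt domain in $\CC^2$ is algebraically equivalent to one of the nine domains
$$\BB^2,\quad\Delta^2,\quad\Delta\times\CC,\quad\Delta\times\CC^*,\quad\CC^2,\quad\CC\times\CC^*,\quad(\CC^*)^2,\quad\CC^2\setminus\{0\},\quad(\CC^*)^2\setminus(S^1)^2.$$
The series (B) starts in dimension three with $Q_{2,1}$.
\end{example}

\section{Pseudoconvex domains and Stein manifolds}\label{s6}

We now deduce the conjecture of Shimizu and Kimura.

\begin{theorem}\label{psc}
Every homogeneous pseudoconvex Reinhardt domain is algebraically equivalent to
$$\BB^{d_1}\times\ldots\times\BB^{d_\mu}\times\CC^l\times(\CC^*)^k$$
for some $\mu,l,k\ge0$ and positive integers $d_1,\ldots,d_\mu$.
\end{theorem}

\begin{proof}
We may assume that $D$ is a product as in Theorem~\ref{main}. Since $D=\hD$, we have $D=D^+$ and the set $\Omega$ is convex. The first condition gives $Z=\emptyset$. For $t\ge1$ the logarithmic image of $U(M_1,\ldots,M_t)$ is a proper dense open subset of $\RR^k$, so it is not convex. Finally, let $0<q\delta^2<1$ and let $\varepsilon>0$ be small. The cone $Q_{p,q}$ contains the points
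$$(1,\varepsilon,\varepsilon,\ldots,\varepsilon;\delta,\ldots,\delta)\quad\text{and}\quad(\varepsilon,1,\varepsilon,\ldots,\varepsilon;\delta,\ldots,\delta),$$
but not their coordinatewise geometric mean. So its logarithmic image is not convex either.
\end{proof}

The classification also applies to abstract manifolds. We use the following theorem of Barrett, Bedford and Dadok \cite{BBD}, in the form stated in \cite{KS}. Let $X$ be a connected complex manifold of dimension $n$ that is holomorphically separable and has a smooth envelope of holomorphy. If $\KK=(S^1)^n$ acts on $X$ continuously and effectively by biholomorphisms, then $X$ is biholomorphic to a Reinhardt domain in $\CC^n$. Together with Theorems~\ref{main} and~\ref{psc}, this gives our last result.

\begin{corollary}
Let $X$ be as above, and assume that $\Aut(X)$ acts transitively. Then $X$ is biholomorphic to a product of domains from the series {\rm(A)--(D)}. In particular, a homogeneous Stein manifold of dimension $n$ with an effective continuous action of $(S^1)^n$ by biholomorphisms is a product of balls and copies of $\CC$ and $\CC^*$.
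\end{corollary}

\end{document}
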